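# Effective locally compact models for approximate rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupiński proved that every approximate subring $X$ has a locally compact model in which some neighbourhood of $0$ pulls back into $4X+X\cdot 4X$. We replace this set by $4X+x_0\cdot 2X$ for a single element $x_0\in X$, and we make the theorem effective, with quasi-polynomial bounds at every scale. We also remove the hypothesis on parameters from his theorem on connected components. As applications, we obtain explicit bounds in the Krupiński–Machado structure theorem for finite approximate rings. In bounded characteristic we prove polynomial bounds.

## 1. Introduction

Rings are associative, but need not be commutative or unital. For sets, $nA$ is the $n$-fold sumset and $AB=A\cdot B$ is the set of products. A set $A$ is *symmetric* if $0\in A=-A$. Let $N(A,B)$ be the least number of additive translates of $B$ that cover $A$. Two sets are *$L$-commensurable* if $N(A,B),N(B,A)\le L$.

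A *$K$-approximate subring* is a symmetric set $X$, finite or infinite, with $N(2X\cup XX,X)\le K$. Write $R=\langle X\rangle$ for the ring it generates, and put $X_0=X$, $X_{n+1}=2X_n+X_nX_n$. A *locally compact model* is a homomorphism $f\colon R\to S$ to a locally compact ring such that $f[X]$ is relatively compact and $f^{-1}[U]\subseteq X_n$ for some $n$ and some neighbourhood $U$ of $0$.

Throughout, $K\ge4$ is an integer and $\ell=\log_2K$. Implied constants are absolute unless a subscript indicates otherwise.

### Previous results

For definable $X$, let $\bar X$ be its interpretation in a monster model and $\bar R=\langle\bar X\rangle$. For a small parameter set $A$, let $H=(\bar R,+)^{00}_A$. Write $\bar R^{00}_A$ and $\bar R^{000}_A$ for the smallest $A$-type-definable and the smallest $A$-invariant ideal of bounded index.

* Krupiński [Kr, Theorem 4.1] proved that $\bar R^{000}_A=H+\bar RH$. Assuming $R\subseteq\operatorname{dcl}(A)$, he proved that $\bar R^{00}_A$ exists and equals $H+\bar XH$. This gives a definable locally compact model with $f^{-1}[U]\subseteq 4X+X\cdot4X$. He deduced that in characteristic $m>0$, $X$ is $C(K,m)$-commensurable with a subring, with no bound on $C(K,m)$.

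* A footnote in [KM] announces work of Krupiński and Rzepecki that improves the set to $4X+X\cdot2X$ and shows that $4X+X\cdot X$ does not suffice.

* Krupiński and Machado [KM] proved that a finite $X$ is $N_2(K)$-commensurable with an $N_1(K)$-approximate subring $Y\subseteq4X+X\cdot4X$ for which $\langle Y\rangle/I$ is nilpotent of class at most $N_4(K)$, for some ideal $I\subseteq Y_{N_3(K)}$. They obtain polynomial $N_1$, together with either $N_3=1$ or $N_4\le4\ell$. They obtain no bound on $N_2$, and call finding one "a significant challenge". They ask for explicit bounds, and whether $N_1,N_2,N_3$ can be polynomial and $N_4$ logarithmic.

### New results

A *seminorm* is a nonnegative, even, subadditive function that vanishes at $0$. A *ring seminorm* is also submultiplicative.

**Theorem A.** *Let $X$ be a $K$-approximate subring. There are $x_0\in X$, a positive integer $d=O(\ell^{15})$, a subring $R_0\subseteq R$, and a ring seminorm $\|\cdot\|$ on $R_0$ whose balls $\mathcal B(\rho)=\{y:\|y\|\le\rho\}$ satisfy:*

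1. *$\mathcal B(1)\subseteq 4X+x_0\cdot2X$.*
2. *$N(X,\mathcal B(\varepsilon))\le(2/\varepsilon)^d$ for all $0<\varepsilon\le1$.*
3. *There is a norm-preserving map $\theta$ from $\mathcal B(1)$ to a real normed space such that $\theta(y+y')=\theta(y)+\theta(y')$ whenever $y,y',y+y'\in\mathcal B(1)$.*

*Consequently, $X$ has a locally compact model with $f^{-1}[U]\subseteq4X+x_0\cdot2X$.*

**Theorem B.** *Let $X$ be an approximate subring that is $0$-definable in $M$. For every small $A$, the ideal $\bar R^{00}_A$ exists, and there is $a\in\bar X$ with*
$$\bar R^{00}_A=\bar R^{000}_A=H+H\cdot H=H+aH.$$
*The universal definable locally compact model satisfies $f^{-1}[U]\subseteq4X+x_0\cdot2X$ for some $x_0\in X$ and some neighbourhood $U$ of $0$.*

**Theorem C.** *Let $X$ be a finite $K$-approximate subring. There are $x_0\in X$ and a $K^{O(1)}$-approximate subring $Y\subseteq4X+x_0\cdot2X$ that is $\exp(O(\ell^{30}))$-commensurable with $X$. Moreover, $\langle Y\rangle$ has an ideal $I\subseteq Y$ with $\langle Y\rangle/I$ nilpotent of class $O(\ell)$.*

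**Theorem D.** *Let $X$ be a $K$-approximate subring, finite or infinite, of a ring of characteristic $m\ge2$.*

1. *$X$ is $(2m)^{O(\ell^{15})}$-commensurable with a subring contained in $4X+x_0\cdot2X$, for some $x_0\in X$.*
2. *$X$ is $K^{O_m(1)}$-commensurable with a subring of $R$.*

Theorem C bounds all four constants of [KM] simultaneously. Theorem D(2) answers their polynomial question in each fixed positive characteristic (Remark 7.3). We do not obtain a polynomial bound on $N_2$ that is uniform over all rings. The exponents 15 and 30 are not optimised. We also answer [Kr, Question 6.4] in Corollary 5.1.

## 2. Preliminaries

We use the following covering estimates:
$$N(A,C)\le N(A,B)N(B,C),\qquad N(A+A',X)\le K\,N(A,X)N(A',X).$$
For additive maps $\phi_i$ and symmetric sets $B_i$, we also have
$$N\bigl(A,\{t:\phi_i(t)\in2B_i\text{ for all }i\}\bigr)\le\prod_iN(\phi_i[A],B_i).\tag{1}$$
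To see this, partition $A$ according to which translate of $B_i$ contains $\phi_i(t)$.

For $\alpha\in\mathbb R/\mathbb Z$, let $|\alpha|$ be its distance to $0$. Then
$$|2^i\alpha|<\tfrac14\text{ for all }0\le i\le k\quad\Longrightarrow\quad|\alpha|=2^{-k}|2^k\alpha|.\tag{2}$$

**Means.** Abelian groups are supramenable [Wa, Chapter 12]. That is, for every nonempty subset $D$ of an abelian group $G$, there is a finitely additive, translation-invariant measure $\mu\colon\mathcal P(G)\to[0,\infty]$ with $\mu(D)=1$.

Let $L^q(\mu)$ be the completion of the simple functions with support of finite measure. By Stone representation it is an ordinary $L^q$ space. Translations act on it by isometries $\tau_t$, with $\tau_t1_A=1_{A+t}$.

If $0<\mu(T)<\infty$, write $\mathbb E_{a\in T}$ for the normalised integral over $T$. For a bounded map into a reflexive space, this mean is defined weakly, and it lies in the closed convex hull of the values. Iterated means are always taken in a fixed order.

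On $L^2(\mu)$ define $M_Tu=\mathbb E_{a\in T}\tau_au$. This contraction belongs to the commutative von Neumann algebra $\mathcal A$ generated by the translations. Let $S\mapsto\hat S$ be the Gelfand isomorphism $\mathcal A\cong C(\Omega)$. For each $\omega\in\Omega$, the map $t\mapsto\hat\tau_t(\omega)$ is a character of $G$. For $u,v\in L^2(\mu)$ there is a Radon measure $\sigma$ on $\Omega$ such that
$$\langle Su,v\rangle=\int\hat S\,d\sigma\quad(S\in\mathcal A),\qquad\|\sigma\|\le\|u\|_2\|v\|_2.$$
We call it the spectral measure of $(u,v)$. It is positive if $u=v$.

## 3. Additive tools

This section adapts arguments of Croot–Sisask [CS] and Sanders [Sa1] to infinite sets.

**Lemma 3.1.** *Let $G$ act by linear isometries $\pi_t$ on an $L^q$ space, where $2\le q<\infty$. Let $\|f\|\le2$ and $\bar f=\mathbb E_{a\in T}\pi_af$. For $0<\varepsilon\le1$ and nonempty $A\subseteq G$,*
$$N\bigl(A,\{t:\|\pi_t\bar f-\bar f\|\le\varepsilon\}\bigr)\le2\left(\frac{\mu(A+T)}{\mu(T)}\right)^k,\qquad k=\lceil256q/\varepsilon^2\rceil.$$

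*Proof.* In $L^q$ one has $\|u+v\|^2+\|u-v\|^2\le2\|u\|^2+2(q-1)\|v\|^2$ [BCL]. If $\lambda_u$ is a subgradient of $\|\cdot\|^2$ at $u$, it follows that
$$\|u+v\|^2\le\|u\|^2+\lambda_u(v)+2q\|v\|^2.$$
The vectors $g_a=\pi_af-\bar f$ have mean zero and norm at most $4$. Applying the inequality $k$ times gives
$$\mathbb E_{a_1\in T}\cdots\mathbb E_{a_k\in T}\Bigl\|\frac1k\sum_i g_{a_i}\Bigr\|^2\le\frac{32q}k\le\frac{\varepsilon^2}8.$$
Hence the set $\mathcal G\subseteq T^k$ on which this norm is at most $\varepsilon/2$ has iterated measure at least $\mu(T)^k/2$.

The iterated measure is finitely additive and translation invariant. The sets $\mathcal G+(t,\dots,t)$, for $t\in A$, lie in $(A+T)^k$. If the sets for $t$ and $t'$ meet, then $\|\pi_t\bar f-\pi_{t'}\bar f\|\le\varepsilon$. A maximal disjoint family therefore gives the required cover. ∎

**Proposition 3.2.** *Let $D\subseteq G$ be symmetric with $N(2D,D)\le K$. There is a seminorm $p$ on $G$ such that $\{p\le1\}\subseteq4D$ and*
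$$\log N(D,\{p\le\varepsilon\})=O\bigl(\ell^4\log^2(K/\varepsilon)\bigr)\qquad(0<\varepsilon\le1).$$

*Proof.* Take $\mu(D)=1$ and put
$$\phi(t)=\mathbb E_{a\in D}\,\mu\bigl((2D+a+t)\cap D\bigr)=\int\hat\tau_t\,d\sigma,$$
where $\sigma$ is the spectral measure of $(M_D1_{2D},1_D)$. Then $\|\sigma\|\le\sqrt K$ and $\phi(0)=1$. Also, $\phi(t)>0$ implies $t\in4D$.

In $L^\ell(\mu)$ we have $\|1_{2D}\|_\ell\le2$. Put
$$\bar f=\mathbb E_{a\in D}\tau_a1_{2D},\qquad j=\lceil\ell\rceil+4,\qquad T=\{u:\|\tau_u\bar f-\bar f\|_\ell\le1/(8j)\}.$$
By Hölder's inequality, $|\phi(t+u)-\phi(t)|\le1/(8j)$ for all $t\in G$ and $u\in T$. In particular $T\subseteq4D$. Lemma 3.1 gives $\log N(D,T)=O(\ell^4)$, and so
$$\mu(D+T)/\mu(T)\le\exp(O(\ell^4)).\tag{3}$$

Let $g=\hat M_T$ and $\Omega_0=\{|g|\ge1/2\}$. Define the seminorm
$$p(t)=2\int_{\Omega_0}|\hat\tau_t-1|\,d|\sigma|.$$
The function $\psi(t)=\int\hat\tau_tg^j\,d\sigma$ is an iterated mean of $\phi(t+u_1+\dots+u_j)$ over $u_i\in T$. Thus $|\psi-\phi|\le1/8$. Moreover,
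$$|\psi(t)-\psi(0)|\le p(t)/2+2^{1-j}\sqrt K\le p(t)/2+1/8.$$
So $p(t)\le1$ implies $\phi(t)\ge1/8$, and hence $t\in4D$.

For the covering bound, let $q\ge\ell$ be an integer. Let $G$ act on $L^q(|\sigma|)$ by multiplication by $\hat\tau_t$. The constant function $1$ has norm at most $2$. The mean of its orbit over $T$ is $g$: this holds when tested against each measure $\hat S\,d\sigma$, and these measures separate points of $L^q(|\sigma|)$. By Lemma 3.1 and (3), the symmetric set
$$T'=\{t:\|(\hat\tau_t-1)g\|_q\le1/8\}$$
satisfies $\log N(D,T')=O(q\ell^4)$.

The dilate $\{2^it:t\in D\}$ is covered by $K^i$ translates of $D$. By (1), the set
$$T''=\{t:2^it\in2T'\text{ for }0\le i\le q\}$$
satisfies $\log N(D,T'')=O(q^2\ell^4)$.

For $t\in2T'$, Markov's inequality shows that $|\hat\tau_t-1|\le1$ on $\Omega_0$ outside a set of $|\sigma|$-measure at most $2^{-q}$. So, by (2), each $t\in T''$ satisfies $|\hat\tau_t-1|\le2^{1-q}$ on $\Omega_0$ outside a set of measure at most $(q+1)2^{-q}$. Therefore $p(t)\le4(\sqrt K+q+1)2^{-q}$ on $T''$. This is at most $\varepsilon$ for some $q=O(\log(K/\varepsilon))$. ∎

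**Lemma 3.3.** *Let $Z\subseteq G$ be symmetric, $r\ge1$ an integer, $0<\eta\le1$, and $n\ge2(r+3)\lceil r/\eta\rceil$. Suppose that $0<\mu(nZ)\le2^r\mu(Z)<\infty$. Let $\Gamma$ be the set of homomorphisms $\chi\colon G\to\mathbb R/\mathbb Z$ with $|\chi|\le\eta$ on $Z$. If $|\chi(t)|\le1/10$ for all $\chi\in\Gamma$, then $t\in nZ$.*

*Proof.* By pigeonhole there is $1\le i\le\lceil r/\eta\rceil$ with $\mu((i+1)Z)\le2^\eta\mu(iZ)\le(1+\eta)\mu(iZ)$. Put $W=iZ$ and $g=\hat M_W$.

For $z\in Z$ we have $\mu((W+z)\triangle W)\le2\eta\mu(W)$, so $\|(\tau_z-1)M_W\|\le2\eta$. Since $|e^{2\pi\mathrm i\alpha}-1|\ge4|\alpha|$, every $\omega$ with $|g(\omega)|\ge1/2$ defines a character in $\Gamma$. At such points $\operatorname{Re}\hat\tau_t\ge1/2$.

Let $u=M_W^{r+2}1_W$. It is supported on $(r+3)W$ and has integral $\mu(W)$. By Cauchy–Schwarz, $\|u\|_2^2\ge2^{-r}\mu(W)$.

Let $\sigma$ be the spectral measure of $(1_W,1_W)$. That of $(u,u)$ is $|g|^{2r+4}\sigma$. It gives $\{|g|<1/2\}$ mass at most $4^{-r-2}\mu(W)\le\|u\|_2^2/16$. Hence
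$$\operatorname{Re}\langle\tau_tu,u\rangle\ge\left(\tfrac{15}{32}-\tfrac1{16}\right)\|u\|_2^2>0.$$
It follows that $t\in2(r+3)W\subseteq nZ$. ∎

## 4. Proof of Theorem A

We prove a slightly more flexible statement. Taking $D=X$ gives Theorem A.

**Theorem 4.1.** *Let $D\subseteq R$ be symmetric with $N(2D,D),N(X,D),N(D,X)\le K$. Then Theorem A holds with $4X+x_0\cdot2X$ replaced by $4D+x_0\cdot(2X\cap4D)$.*

Let $p$ be the seminorm on $(R,+)$ given by Proposition 3.2 for $D$. From now on take $\mu$ with $\mu(X)=1$. Put $n=K^c$, where $c$ is an absolute integer chosen in Step 1.

### Step 1. A small set that works for every multiplier

We use a decrement argument in the spirit of [Sa2]. For $\mathbf x=(x_1,\dots,x_j)\in X^j$, with $j\ge0$, put
$$p_{\mathbf x}(t)=\max\{p(t),p(x_1t),\dots,p(x_jt)\},\qquad W(\mathbf x)=\{p_{\mathbf x}\le2^{-j-2}\}.$$
Since $W(\mathbf x)\subseteq4D$, we have $1\le\mu(X+W(\mathbf x))\le K^{O(1)}$. Starting from the empty tuple, append an element whenever doing so at least halves this measure. We stop at a tuple $\mathbf x$ of length $j=O(\ell)$ such that
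$$\mu(X+W(\mathbf x,x))>\tfrac12\mu(X+W(\mathbf x))\qquad\text{for all }x\in X.$$

Let $x\in X$ and $p_{\mathbf x}(w)\le2^{-j-3}$. The set $X+W(\mathbf x,x)$ and its translate by $w$ both lie in $X+W(\mathbf x)$, so they meet. Thus $w=v+u$ with $v\in2X$ and $p(u),p(xu)\le1/4$. In particular $p(v)\le1$, so $v\in2X\cap4D$.

Put $B=\{p_{\mathbf x}\le2^{-j-3}/n\}$. An element of $n(B+xB)$ has the form $w'+xw$ with $w,w'\in nB$. It equals $(w'+xu)+xv$, where $p(w'+xu)\le1$. Therefore
$$n(B+xB)\subseteq4D+x\cdot(2X\cap4D)\qquad\text{for all }x\in X.\tag{4}$$

Let $E=4D+X+XX+XX$. This set contains $X$ and all the sets in (4), and $N(E,X)\le K^{O(1)}$. Since $N(x_iX,D)\le K^2$, Proposition 3.2 and (1) give an integer $r$ with
$$N(E,B)\le2^r,\qquad\ell\le r=O(c^2\ell^7).$$
In particular $0<\mu(B)<\infty$. As $n=2^{c\ell}$, we can fix $c$ so large that $n\ge320(r+3)^3$ for every $K$.

### Step 2. One multiplier controls many

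For $x\in X$, consider sequences $z_1,\dots,z_s\in xB$ for which the $2^s$ sets $B+\sum_{i\in I}z_i$ are pairwise disjoint. There is no such sequence of length $r+1$, because these sets would lie in $E$ and $\mu(E)\le2^r\mu(B)$.

As in Chang's covering argument [Ch], choose a maximal sequence. Pad it with zeros to obtain $z_1(x),\dots,z_r(x)\in xB$. Maximality gives
$$xB\subseteq2B+\Bigl\{\sum_i\epsilon_iz_i(x):\epsilon_i\in\{0,\pm1\}\Bigr\}.\tag{5}$$

Partition $E$ into at most $2^r$ cells, each contained in a translate of $B$. Colour $x\in X$ by the list of cells containing $z_1(x),\dots,z_r(x)$. Some colour class $X'$ has $\mu(X')\ge2^{-r^2}$. Fix $x_0\in X'$ and put
$$Z=B+x_0B.$$
For $x\in X'$ we have $z_i(x)\in z_i(x_0)+2B\subseteq x_0B+2B$. So (5) gives $xB\subseteq(2r+2)Z$.

Thus $V=X'-X'$ satisfies $VB\subseteq(4r+4)Z$. A maximal disjoint family of translates of $X'$ by elements of $X$ shows that $N(X,V)\le K2^{r^2}$. Define
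$$Y=\{y\in2B\cap2V:yx_0\in2V\},\qquad h=16(r+1).$$
Since $y(b+x_0b')=yb+(yx_0)b'$, we have
$$Y\cup YZ\subseteq hZ.\tag{6}$$
By (1), and because $2Y\subseteq4B\subseteq E$, we also have
$$N(X,Y),\ N(2Y,Y)\le2^{O(r^2)}.\tag{7}$$

### Step 3. The seminorm

For a homomorphism $\chi\colon(R,+)\to\mathbb R/\mathbb Z$, put $[\chi]=\sup_{z\in Z}|\chi(z)|$. Let $\eta=1/(10h)$ and $\Gamma=\{\chi:[\chi]\le\eta\}$. With the convention $y1=y$, define
$$\nu(y)=\inf\bigl\{C\ge0:|\chi(yz)|\le C[\chi]\text{ for all }\chi\in\Gamma,\ z\in Z\cup\{1\}\bigr\}\in[0,\infty].$$
This function is even and subadditive.

Suppose $\nu(y),\nu(y')\le1$ and $\chi\in\Gamma$. The character $\chi_y(t)=\chi(yt)$ satisfies $[\chi_y]\le\nu(y)[\chi]$, so $\chi_y\in\Gamma$. Hence
$$|\chi(yy'z)|=|\chi_y(y'z)|\le\nu(y')\nu(y)[\chi],$$
which gives $\nu(yy')\le\nu(y)\nu(y')$.

The additive span $R_0$ of $\{\nu\le1\}$ is therefore a subring. On it,
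$$\|y\|=\inf\Bigl\{\sum_i\nu(y_i):y=\sum_iy_i,\ \nu(y_i)\le1\Bigr\}$$
is a ring seminorm. We have $\|y\|\ge\nu(y)$, with equality when $\nu(y)\le1$. So $\mathcal B(\varepsilon)=\{\nu\le\varepsilon\}$ for $\varepsilon\le1$.

*Property 1.* We have $\mu(nZ)\le\mu(E)\le2^r\mu(Z)$, and $n$ is large enough for Lemma 3.3. If $\nu(y)\le1$, then $|\chi(y)|\le1/10$ for all $\chi\in\Gamma$. Hence $y\in nZ$, and (4) gives the required containment.

*Property 2.* Suppose $2^iy\in2Y$ for $0\le i\le k$. By (6),
$$|2^i\chi(yz)|\le2h[\chi]\le1/5\qquad(\chi\in\Gamma,\ z\in Z\cup\{1\}).$$
By (2), $\nu(y)\le2^{1-k}h$.

Partition $X$ into $N(X,Y)$ parts, each contained in a translate of $Y$. If the dilate of a part by $2^i$ lies in a translate of $Y$, then its dilate by $2^{i+1}$ lies in a translate of $2Y$. We can therefore split the part into $N(2Y,Y)$ pieces whose dilates by $2^{i+1}$ each lie in a translate of $Y$. After $k$ such refinements, (7) yields
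$$N\bigl(X,\{\nu\le2^{1-k}h\}\bigr)\le2^{O(r^2(k+1))}.$$
Taking $k=\lceil\log_2(2h/\varepsilon)\rceil$ gives Property 2 with $d=O(r^2\log r)=O(\ell^{15})$.

*Property 3.* Represent $\mathbb R/\mathbb Z$ by $(-\frac12,\frac12]$. Let $\theta(y)$ be the family $(\chi(yz)/[\chi])_{\chi,z}$, indexed by $z\in Z\cup\{1\}$ and those $\chi\in\Gamma$ with $[\chi]>0$. For $y\in\mathcal B(1)$, its supremum norm is $\nu(y)$. Additivity holds because all the representatives have absolute value at most $\eta<1/4$.

### Step 4. The model

For a finite set $F$ with $1\in F\subseteq R\cup\{1\}$, and $0<\varepsilon\le1$, put
$$U(F,\varepsilon)=\{y\in R:ayb\in\mathcal B(\varepsilon)\text{ for all }a,b\in F\}.$$
These sets form a neighbourhood base at $0$ for a ring topology on $R$. Indeed, subtraction is continuous by subadditivity. Multiplication by a fixed element is continuous by enlarging $F$. Multiplication is continuous at $(0,0)$ because $\|ayy'b\|\le\|ay\|\,\|y'b\|$.

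Every $X_k$ is covered by finitely many translates of $X$ [Kr, Fact 2.1], and hence so is every $aXb$. By (1) and Property 2, $X$ is totally bounded in this topology. So is $\mathcal B(1)$, by Property 1.

Let $f\colon R\to S$ be the Hausdorff completion. Then $f[X]$ is relatively compact. The closure $U$ of $f[\mathcal B(1/2)]$ is a compact neighbourhood of $0$, and $f^{-1}[U]\subseteq\mathcal B(1)$. This proves Theorems 4.1 and A. ∎

## 5. Proof of Theorem B

As in [Kr], the degree of saturation is a large strong limit cardinal. We use the following additive facts [Kr, Section 3 and Facts 4.2, 4.9]:

* $H$ exists and has index at most $2^{|\mathcal L|+|A|}$.
* $H$ is contained in every $A$-invariant additive subgroup of bounded index.
* $H\subseteq4\bar X$ when $A=M$.

The invariance argument below follows the pattern of [KR] and [Kr].

Let $\mathcal D$ be the family of $A$-definable symmetric sets $D$ with $H\subseteq D\subseteq\bar X_k$ for some $k$. It is downward directed, with intersection $H$. Each member is commensurable with $\bar X$ and is an approximate subring.

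Put $\lambda=2^{2^{|\mathcal L|+|A|}}$. Let $\mathcal S$ be the family of all subrings of $\bar R$ of index at most $2^\lambda$, with no definability requirement. Define the $A$-invariant additive subgroup
$$J=\bigcap_{S\in\mathcal S}(H+S).$$
At most $\lambda$ subgroups contain $H$, and $\mathcal S$ is closed under intersections of $\lambda$ members. So $J$ contains some $S_0\in\mathcal S$.

Let $F$ be a transversal for $S_0$ in $\bar R$. The elements $s\in S_0$ with $Fs\cup sF\subseteq J$ form a subgroup of bounded index, and each of them satisfies $\bar Rs\cup s\bar R\subseteq J$. Thus the $A$-invariant subgroup $\{s:\bar Rs\cup s\bar R\subseteq J\}$ has bounded index. It therefore contains $H$, so
$$\bar RH\cup H\bar R\subseteq J.\tag{8}$$

For $D\in\mathcal D$, apply Theorem 4.1 to $\bar X$ and $D$, with $K$ sufficiently large. The subring $\mathcal B(0)$ has index at most $2^{\aleph_0}$, because countably many translates of each $\mathcal B(1/k)$ cover $\bar R$. So it belongs to $\mathcal S$, and
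$$J\subseteq5D+a_D\cdot(2\bar X\cap4D)\qquad\text{for some }a_D\in\bar X.\tag{9}$$
Applying Theorem A to $D$ itself similarly gives $J\subseteq5D+D\cdot2D$. By saturation, $J\subseteq H+HH$. With (8), this shows that $J=H+HH$. In particular, $J$ is $A$-type-definable.

By (8) and associativity, $J$ is a two-sided ideal. Every $A$-invariant ideal of bounded index contains $H$, and hence contains $J$. Thus $J=\bar R^{00}_A=\bar R^{000}_A$.

Let $F'$ be a transversal for $H$ in $J$; it is small. By (9), the conditions
$$a\in\bar X,\qquad e\in5D+a\cdot4D\quad(e\in F',\ D\in\mathcal D)$$
on $a$ are finitely satisfiable. Let $a$ realise them. By saturation $F'\subseteq H+aH$, so $J=H+aH$.

Finally, let $A=M$ and choose $D\in\mathcal D$ with $5D\subseteq4\bar X$. By (9) and saturation, some $M$-definable set $O\supseteq J$ lies in $4\bar X+a_D\cdot2\bar X$. By elementarity we may replace $a_D$ by some $x_0\in X$. The map $R\to\bar R/J$ is the universal definable locally compact model [Kr, Proposition 3.3]. The set $U=\{t+J:t+J\subseteq O\}$ is an open neighbourhood of $0$ whose preimage lies in $4X+x_0\cdot2X$. ∎

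**Corollary 5.1.** *Suppose $(\bar R,+)$ has an $A$-definable subgroup of bounded index, and let $H^0$ be the intersection of all such subgroups. Then $H^0+\bar RH^0=H^0+\bar R^{00}_A$. In particular, this set is a group.*

*Proof.* Let $G$ be such a subgroup. Then $G+J$ is an $A$-invariant finite union of cosets of $G$, so it is $A$-definable. For each $k$, the $A$-definable subgroup $\{g\in G:\bar X_kg\subseteq G+J\}$ contains $H$, and hence contains $H^0$. By saturation, $\bar RH^0\subseteq\bigcap_G(G+J)=H^0+J$. The other inclusion follows from $J=H+HH$. ∎

## 6. Proof of Theorem C

Apply Theorem A. Put $P=4X+x_0\cdot2X$, $\delta=8^{-d-1}$ and $I=\mathcal B(0)$. Let $R_1$ be the additive span of $\mathcal B(\delta)$, which is a subring, and let $Y=P\cap R_1$.

Then $I\subseteq\mathcal B(\delta)\subseteq Y$, and $I$ is an ideal of $\langle Y\rangle=R_1$. Also
$$N(X,Y)\le(2/\delta)^d=\exp(O(\ell^{30})),\qquad N(Y,X)\le K^{O(1)}.$$

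**$Y$ is a $K^{O(1)}$-approximate subring.** Let $X^j$ be the set of $j$-fold products of elements of $X$. By induction, $N(uX,X)\le K^j$ for each $u\in X^j$. We can write $X^j\subseteq F+2X$ with $F\subseteq X^j$ and $|F|\le N(X^j,X)$. Then $X^{j+1}\subseteq FX+XX+XX$. Hence $N(X^j,X)\le K^{O(1)}$ for $j\le4$.

So $2Y\cup YY$ is covered by $K^{O(1)}$ translates of $X$. Any two of its elements in the same translate differ by an element of $2X\cap R_1\subseteq Y$. This proves the claim.

**Nilpotence.** As $\mathcal B(1)$ is finite, every sufficiently long product of elements of $\mathcal B(\delta)$ has seminorm zero. If $R_1=I$ we are done. Otherwise choose a longest product
$$w=y_0y_1\cdots y_s\notin I,\qquad y_i\in\mathcal B(\delta).$$
Every product of $s+2$ elements of $R_1$ lies in $I$. It remains to show that $s=O(\ell)$, and we may assume $s\ge1$.

For $1\le i\le s$, put $z_i=y_0\cdots y_{i-1}$ and $w_i=y_i\cdots y_s$. Choose a linear functional $\xi$ with $\xi(\theta(w))=1$. Define
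$$\Theta\colon\mathcal B(1/\delta)\to\mathbb R^s,\qquad\Theta(a)=\bigl(\xi(\theta(aw_i))\bigr)_{i=1}^s.$$
This map is additive whenever the summands and their sum lie in its domain.

We have $z_iw_i=w$, and $z_jw_i\in I$ for $j>i$. So the vectors $\Theta(z_j)$ form a basis of $\mathbb R^s$. Change coordinates to make it the standard basis.

For $0\le i\le d$, put
$$A_i=\{a\in2P\cap\mathcal B(8^i):\Theta(a)\in\mathbb Z^s\},\qquad C_i=\Theta[A_i].$$
All subset sums of the $z_j$ lie in $\mathcal B(1)\subseteq P$, so $\{0,1\}^s\subseteq C_i$. The dilate of $C_i+[0,1]^s$ by $2$ is therefore contained in $3C_i+[0,1]^s$. Comparing volumes, as in [GT], gives $2^s|C_i|\le|3C_i|$.

For $i<d$, cover $3A_i\subseteq6P$ by $K^{O(1)}$ translates of $P$. Two elements of $3A_i$ in the same translate differ by an element of $A_{i+1}$. Hence
$$2^s|C_i|\le|3C_i|\le K^{O(1)}|C_{i+1}|.$$
Similarly, cover $A_d$ by $K^{O(1)}4^d$ translates of $\mathcal B(1/2)$. Differences within one translate lie in $A_0$, so $|C_d|\le K^{O(1)}4^d|C_0|$.

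Multiplying these inequalities gives $2^{sd}\le K^{O(d)}4^d$. Thus $s=O(\ell)$. ∎

## 7. Proof of Theorem D

For part 1, apply Theorem A. If $y\in\mathcal B(1/m)$, then $m\theta(y)=\theta(my)=0$. So $\mathcal B(1/m)=\mathcal B(0)$. This is a subring with the required properties.

Part 2 rests on the following proposition, which holds in every characteristic.

**Proposition 7.1.** *Let $U\le Q$ be additive subgroups of a ring $R$, with $UU\subseteq Q$ and $L=[Q:U]<\infty$. Then $Q$ contains a subring of index at most $L^4$.*

*Proof.* For a finite-index subgroup $W\le U$, let $V(W)\le Q$ be the subgroup generated by $W\cup UW$. In the spirit of Petridis [Pe], choose $W$ to maximise
$$\Phi(W)=[Q:V(W)]\big/[U:W]^2.$$
We have $\Phi(U)\ge1$ and $\Phi(W)\le L/[U:W]$. So the maximum is attained, with $[U:W]\le L$. Put $V=V(W)$. Maximality gives
$$[V:V(W')]\le[W:W']^2\qquad\text{for every finite-index }W'\le W.\tag{10}$$

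Consider the following groups of homomorphisms, defined on $V$ and on $W$ respectively, with values in $R/V$:
$$\mathcal F=\{v\mapsto yv+V:y\in U\},\qquad\mathcal M=\{w\mapsto qw+V:q\in Q\}.$$
Since $UW\subseteq V$, every member of $\mathcal F$ vanishes on $W$, and $|\mathcal M|\le L$.

Call subgroups $\mathcal F'\le\mathcal F$ and $\mathcal M'\le\mathcal M$ *compatible* if the map $w\mapsto\varphi(uw)$ belongs to $\mathcal M'$ for all $\varphi\in\mathcal F'$ and $u\in U$. By associativity, $\mathcal F$ and $\mathcal M$ are compatible.

We claim that $|\mathcal F'|\le|\mathcal M'|^2$ for every compatible pair, and argue by induction on $|\mathcal M'|$. If $\mathcal M'=0$, then each member of $\mathcal F'$ vanishes on $W\cup UW$, so $\mathcal F'=0$.

Otherwise choose a character $\chi$ of $R/V$ with $\chi\circ\mathcal M'\ne0$. Let $W'$ be the common kernel of the finite character group $\chi\circ\mathcal M'$. Then $[W:W']\le|\chi\circ\mathcal M'|$. By compatibility, every member of $\chi\circ\mathcal F'$ vanishes on $V(W')$. So (10) gives
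$$|\chi\circ\mathcal F'|\le|\chi\circ\mathcal M'|^2.$$
The kernels of composition with $\chi$ on $\mathcal F'$ and on $\mathcal M'$ form a compatible pair. Apply the induction hypothesis to this pair and multiply the two inequalities. This proves the claim.

It follows that $Y=\{y\in U:yV\subseteq V\}$ has index $|\mathcal F|\le L^2$ in $U$. The set $S=\{y\in V:yV\subseteq V\}$ is a subring, and it contains $Y\cap W$. Hence $[Q:S]\le L\cdot L^2\cdot L=L^4$. ∎

To reach the situation of Proposition 7.1 we use two published theorems.

* **Polynomial Freiman–Ruzsa** [GGMT, Theorem 1.1]. Let $A$ be a finite nonempty subset of an abelian group killed by $m$, with $|2A|\le K|A|$. Then $A$ is covered by $(2K)^{O(m^3)}$ cosets of a subgroup of size at most $|A|$.
* **Slice rank versus analytic rank** (Adiprasito–Kazhdan–Ziegler and Cohen–Moshkovitz; we use [La, Theorem 1.2]). Let $f$ be a trilinear form on finite-dimensional spaces over $\mathbb F_p$. If $f(u,v,\cdot)=0$ for a proportion $p^{-a}$ of the pairs $(u,v)$, then $f$ has slice rank at most $5a+4\log_p(a+1)+29$.

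**Lemma 7.2.** *Let $G,T$ be finite abelian groups, with $T$ killed by $m$. Let $\beta\colon G\times G\to T$ be biadditive and vanish on a proportion at least $1/L$ of the pairs, where $L\ge2$. Then there is $G'\le G$ of index $L^{O_m(1)}$ such that $\beta(G',G')$ generates a group of order $L^{O_m(1)}$.*

*Proof.* We use induction on $m$; the case $m=1$ is trivial. Choose a prime $p\mid m$. In this proof, $pG$ and $pT$ denote the subgroups of $p$-th multiples.

Apply the slice rank theorem to the trilinear form associated with the induced map $G/pG\times G/pG\to T/pT$. For some $\rho=O(1+\log_pL)$, we obtain $G_1\le G$ of index at most $p^\rho$ and $T_1\le T$ with at most $\rho$ generators, such that
$$\beta(G_1,G_1)\subseteq T_1+pT.$$
Both $[G:G_1]$ and $|T_1|$ are $L^{O_m(1)}$.

Restricting a homomorphism to a subgroup cannot decrease its proportion of zeros. Applying this in each variable, we see that $\beta$ vanishes on a proportion at least $1/L$ of $G_1\times G_1$. The group $(T_1+pT)/T_1$ is killed by $m/p$. Now apply the induction hypothesis to the induced map from $G_1\times G_1$ into this group. ∎

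**Proof of Theorem D(2).** The group $(R,+)$ is locally finite. We take limits of subgroups along an ultrafilter on the directed set of finite subgroups that contains all upper cones. An element belongs to the limit if it belongs to almost all the subgroups. Statements of the form "among any $L+1$ elements, two have their difference in a given set" pass to such limits.

Let $G\le(R,+)$ be finite and put $A=2X\cap G$. Since $N(4X,X)\le K^3$, we have $|2A|\le K^3|A|$. By polynomial Freiman–Ruzsa, $A$ is covered by $L=K^{O_m(1)}$ cosets of a subgroup $\Lambda_G$ with $|\Lambda_G|\le|A|$.

Some coset contains at least $|\Lambda_G|/L$ elements of $A$. Any $L+1$ translates of this part of $A$ by elements of $\Lambda_G$ must overlap. So among any $L+1$ elements of $\Lambda_G$, two differ by an element of $4X$. The limit $\Lambda$ has the same property, and $N(X,\Lambda)\le L$. Thus $\Lambda$ is $K^{O_m(1)}$-commensurable with $X$.

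Now let $G\le\Lambda$ be finite. It is covered by $L$ translates of $G\cap4X$, so $|G\cap4X|\ge|G|/L$. For $u\in4X$, the set $uG$ is covered by $L$ translates of $16(XX)$. It therefore meets at most $L^2K^{O(1)}$ cosets of $\Lambda$. Consequently, the biadditive map $(u,v)\mapsto uv+\Lambda$ vanishes on a proportion at least $K^{-O_m(1)}$ of $G\times G$.

By Lemma 7.2, there are subgroups $U_G\le G$ and $Q_G\ge\Lambda$ with
$$U_GU_G\subseteq Q_G,\qquad[G:U_G],\ [Q_G:\Lambda]\le K^{O_m(1)}.$$
Taking limits over the finite subgroups of $\Lambda$ gives $U\le\Lambda\le Q$ with $UU\subseteq Q$ and $[Q:U]\le K^{O_m(1)}$. The subring $S$ supplied by Proposition 7.1 is $K^{O_m(1)}$-commensurable with $\Lambda$, and hence with $X$. ∎

**Remark 7.3.** Let $X$ be finite and put $Y=2X\cap S$. As in Section 6, $Y$ is a $K^{O(1)}$-approximate subring. It is $K^{O_m(1)}$-commensurable with $X$.

Since $|S|\le K^{O_m(1)}|Y|$, some $n=O_m(\ell)$ satisfies $|Y_{n+3}|<2|Y_n|$. For every $y\in Y_{n+2}$, the sets $y+Y_n$ and $Y_n$ then meet. Hence $Y_{n+2}\subseteq2Y_n\subseteq Y_{n+1}$, and so $\langle Y\rangle=Y_{n+1}$.

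Taking $I=\langle Y\rangle$ gives the theorem of [KM] in characteristic $m$ with polynomial $N_1$ and $N_2$, logarithmic $N_3$, and trivial quotient.
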